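\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{known}{Known result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Impurity in a bosonic Josephson junction: convexity, homoclinic orbits and a proof of chaos above the bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity atom coupled to $N$ bosons in a double well undergoes a symmetry-breaking bifurcation at a critical interaction strength $W_c$, and simulations indicate that the mean-field motion is chaotic beyond it. We give a proof. For every $W>W_c$ outside a discrete set, all but isolated energy shells just above the unstable stationary state contain a Smale horseshoe. The result is not perturbative and includes couplings arbitrarily close to $W_c$. It holds for equal hopping amplitudes whenever $N\ge 50$, and for any $N$ at all but finitely many ratios of the hopping amplitudes. We show that the critical shell is convex in the metric of the two Bloch spheres, which forces homoclinic orbits, and we continue their splitting analytically from strong coupling down to the bifurcation.
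\end{abstract}

\maketitle

\section{Introduction}

One distinguishable atom sharing a double well with $N$ bosons is a simple example of a particle that acts back on its many-particle environment \cite{rinck,mulansky}. In the two-mode approximation the atom and the bosons are two spins, and the mean-field limit is a pair of classical tops of unequal length. The system is thus a relative of the coupled tops of Feingold and Peres \cite{fp} and of the Dicke model \cite{emary}.

Mumford, Larson and O'Dell \cite{mlo} showed that the ground state bifurcates at $W_c=2\sqrt{JJ^a/N}$, where $J$ and $J^a$ are the boson and impurity hopping amplitudes. From Poincar\'e sections and diverging trajectories at the energy of the unstable state, they concluded that the motion is chaotic for $W>W_c$. Critical exponents \cite{mo} and spectral signatures of chaos \cite{chen} have since been studied. There is similar numerical evidence for coupled tops \cite{mondal} and for the Dicke model \cite{altland,chavez,li}. We know of no proof of chaos in the impurity model.

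The closest rigorous results do not supply one. Semiclassical Dicke equations are known to be non-integrable in the sense of differential Galois theory \cite{maciejewski}, but this does not imply chaos on real energy shells. Melnikov's method \cite{holm} needs a nearby integrable system. The criteria for saddle-centers \cite{lerman,mho,ragazzo} need a homoclinic loop of the equilibrium and the linearized flow along it. Near a bifurcation of the present kind, separatrix splittings are typically smaller than any power of the distance to threshold \cite{lombardi}. Finally, de Paulo, Salom\~ao and co-workers \cite{dps,dhks,dpkss}, building on Hofer, Wysocki and Zehnder \cite{hwz}, have proved an alternative for suitably convex systems: either there is chaos, or two separatrices coincide. It does not say which case occurs.

In this paper we verify their hypotheses for every $W>W_c$, and we exclude coincidence outside a discrete set. The first step rests on a convexity inequality on the product of Bloch spheres. For the second we show that coincidence is a closed analytic condition, so that it is enough to rule it out at one coupling, and we do this by explicit estimates at strong coupling. Xia \cite{xia} used analyticity in a similar way to extend a splitting result in the three-body problem.

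Section \ref{sec:model} sets up the model and states the result. Section \ref{sec:analysis} treats the energy shells and their closed orbits, Sec.~\ref{sec:dynamics} the homoclinic orbits, and Sec.~\ref{sec:strong} the strong-coupling regime, where the proof is completed. Appendix \ref{app:index} contains an index estimate and Appendix \ref{app:swing} the strong-coupling bounds.

\section{Model}
\label{sec:model}

We use the mean-field Hamiltonian of Ref.~\cite{mlo} at zero tilt, with $\hbar=1$. Let $(X_j,Y_j,Z_j)$ be the unit Bloch vectors of the bosons ($j=1$) and the impurity ($j=2$). Here $X_j$ is the relative population imbalance and $Z_j$ the coherence between the wells. Absorbing the sign of $W$ in a half turn of the second vector about its $Z$ axis, we have
\begin{equation}
H=-a_1Z_1-a_2Z_2-cX_1X_2,\qquad a_1=NJ,\quad a_2=J^a,\quad c=N|W|/2 ,
\end{equation}
with $J,J^a>0$. The spin lengths are $s_1=N/2$ and $s_2=1/2$. Put $\omega_j=a_j/s_j$ and $g_j=c/s_j$, and let $k$ always denote the index other than $j$. The equations of motion are
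\begin{equation}
\dot X_j=\omega_jY_j,\qquad \dot Y_j=-\omega_jX_j+g_jX_kZ_j,\qquad \dot Z_j=-g_jX_kY_j .
\label{eq:eom}
\end{equation}
They are invariant under the parity $(X_j,Y_j)\to(-X_j,-Y_j)$, and under the reflection $R:Y_j\to-Y_j$ combined with time reversal. Apart from the unit of time, the parameters are $N$ and
\begin{equation}
\kappa=J^a/J,\qquad \chi=|W|/W_c=c/\sqrt{a_1a_2}.
\end{equation}

Let $O$ be the stationary state $Z_1=Z_2=1$. We measure energy from $O$,
\begin{equation}
h=H+NJ+J^a=u_1+u_2-cX_1X_2,\qquad u_j=a_j(1-Z_j),
\label{eq:h}
\end{equation}
and write $\Sigma_h$ for the energy shell. For $\chi\le1$, $O$ is the ground state and $\Sigma_0$ is a single point. For $\chi>1$ it is a saddle-center, with exponents $\pm\lambda$ and $\pm i\Omega$.

For small $h>0$ there is then a Lyapunov orbit $\gamma_h\subset\Sigma_h$. We recall its standard properties \cite{moser58,dps,dpkss}. It is the only orbit of $\Sigma_h$ that stays in a fixed small ball around $O$. It is hyperbolic and unknotted, with Conley--Zehnder index $2$ and self-linking number $-1$. It bounds a disk in $\Sigma_h$ that shrinks to $O$ as $h\to0$, and its local stable and unstable manifolds then converge to those of $O$. These manifolds depend analytically on $(\kappa,\chi,h)$.

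We call a subset of an open interval \emph{discrete} if it has no accumulation point inside that interval.

\begin{theorem}
For each $N\ge1$ there is a finite set $\mathcal K_N$ of ratios $\kappa$, which contains no $\kappa$ satisfying
\begin{equation}
N\ge50\max(\kappa,\kappa^3)\qquad\text{or}\qquad \kappa\ge50N ,
\label{eq:explicit}
\end{equation}
with the following property. Let $\kappa\notin\mathcal K_N$. For every $\chi\in(1,\infty)$ outside a discrete set there is an $h_0>0$ such that, for every $h\in(0,h_0)$ outside a discrete set, $\gamma_h$ has a transverse homoclinic orbit in $\Sigma_h$.
\end{theorem}

On each such shell the flow contains a horseshoe, has positive topological entropy, and conserves no nonconstant analytic function \cite{moser73}. Condition (\ref{eq:explicit}) includes the values $(N,\kappa)=(100,1)$, $(500,1)$ and $(498,2)$ used for the trajectories and Poincar\'e sections of Ref.~\cite{mlo}.

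\section{Mean-field analysis}
\label{sec:analysis}

Let $\chi>1$ and $0<h<\min(a_1,a_2)$. The only stationary states below this energy are the two nondegenerate symmetry-broken minima \cite{mlo} and $O$, which has Morse index one. The region of lower energy is therefore two balls joined by a handle, and $\Sigma_h$ is a three-sphere. If $X_j=0$ in this region then $u_j\le h$, so $Z_j>0$. Hence the angles defined by
\begin{equation}
(X_j,Y_j,Z_j)=(\cos\phi_j\sin\theta_j,\ \sin\phi_j,\ \cos\phi_j\cos\theta_j),\qquad |\theta_j|<\pi,\quad |\phi_j|<\pi/2,
\end{equation}
are global coordinates on it. The momentum conjugate to $\theta_j$ is $s_jY_j$, and
\begin{equation}
\dot\theta_j=\frac{A_jY_j}{s_j(1-Y_j^2)},\qquad A_j=a_jZ_j+cX_1X_2=a_j+u_k-h>0 .
\label{eq:theta}
\end{equation}

Let $V$ be the vector field (\ref{eq:eom}) and $\sigma_0=\sum_js_jY_j\,d\theta_j$. By Eq.~(\ref{eq:theta}), $\sigma_0(V)\ge0$, with equality only where $Y_1=Y_2=0$. At those points of $\Sigma_h$ the function $f=\sum_jY_j\dot Y_j$ has $\dot f=\sum_j\dot Y_j^2>0$. So $\sigma=\sigma_0+\delta\,df$ has $\sigma(V)>0$ on $\Sigma_h$ for small $\delta>0$. Up to a change of time, the flow on $\Sigma_h$ is then the Reeb flow of the analytic contact form $\sigma$. The region of lower energy is a symplectic filling, so the contact structure is tight, and hence is the standard one \cite{eliashberg}. The identification can be made analytic by approximation and Gray's theorem. The action of a closed orbit is $\oint\sigma_0$.

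We next show that the critical shell is convex. A linear function $\ell$ on the unit sphere has covariant Hessian equal to $-\ell$ times the metric. For a tangent vector $\xi=(\xi_1,\xi_2)$ this gives
\begin{equation}
\nabla^2H(\xi,\xi)=A_1|\xi_1|^2+A_2|\xi_2|^2-2c\,dX_1\,dX_2 ,
\end{equation}
where the differentials are evaluated on $\xi$. On $\Sigma_0\setminus\{O\}$ we have $cX_1X_2=u_1+u_2>0$, and vectors tangent to the shell obey $c(X_2\,dX_1+X_1\,dX_2)=du_1+du_2$. Also $du_j^2\le u_j(2a_j-u_j)|\xi_j|^2$. The inequality $4xy\le(x+y)^2$, followed by Cauchy--Schwarz, yields
\begin{equation}
2c\,dX_1\,dX_2\le\frac{(du_1+du_2)^2}{2(u_1+u_2)}\le\sum_j\Big(a_j-\frac{u_j}{2}\Big)|\xi_j|^2 .
\end{equation}
Since $A_j=a_j+u_k$ on $\Sigma_0$, we obtain
\begin{equation}
\nabla^2H(\xi,\xi)\ge\tfrac12(u_1+u_2)\big(|\xi_1|^2+|\xi_2|^2\big)>0
\label{eq:convex}
\end{equation}
for all nonzero tangent $\xi$, whatever the parameters.

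Convexity controls how neighboring orbits wind around one another. Describe a variation by its components $\zeta=(q_1,q_2,p_1,p_2)$ in the orthonormal frame
$q_j=\sqrt{s_j}\cos\phi_j\,\delta\theta_j$, $p_j=\sqrt{s_j}\,\delta\phi_j$.
On sphere $j$ this frame turns relative to parallel transport at the rate $r_j=\dot\theta_j\sin\phi_j$, which is nonnegative by Eq.~(\ref{eq:theta}). The linearized equations are therefore
\begin{equation}
\dot\zeta=\mathcal J\mathcal A\zeta,\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathcal A=S+\mathrm{diag}(r_1,r_2,r_1,r_2),
\label{eq:linear}
\end{equation}
where $S$ is the matrix of $\nabla^2H$ in the frame.

Identify $\zeta$ with $q-ip\in\mathbb C^2$. Let $\zeta$ be a solution tangent to the shell and not parallel to $V$. Then $V$ and $\zeta$ span a Lagrangian plane $\Lambda$, and the angle $\vartheta=\arg\det(V,\zeta)$ obeys
\begin{equation}
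\dot\vartheta=\mathrm{tr}\,(\mathcal A|_\Lambda).
\label{eq:angle}
\end{equation}
This is the polar angle of $\zeta$ in a global frame transverse to the flow. If it grows by more than $4\pi$ in one period for every $\zeta$, the closed orbit has Conley--Zehnder index at least $5$ \cite{dpkss}.

\begin{lemma}
\label{lem:index}
There is a continuous $h_0(\kappa,\chi)>0$ such that, for $0<h<h_0$, every closed orbit of $\Sigma_h$ other than $\gamma_h$ and its repetitions has index at least $3$ and larger action than $\gamma_h$. Those of index $3$ are not linked with $\gamma_h$.
\end{lemma}

\begin{proof}
We treat the neighborhood of $O$ with an idea from Ref.~\cite{dpkss}. For the constant matrix $\mathcal A(O)$, the angle of any Lagrangian plane grows by $\Omega t+O(1)$, uniformly in the plane. Choose $t_1$ so that it grows by at least $2$ in time $t_1$. By continuity it grows by at least $1$ in time $t_1$ along any orbit in a small ball $\mathcal B$ around $O$. A stay of duration $t$ in $\mathcal B$ thus adds at least $t/t_1-C$ to $\vartheta$, for some constant $C$.

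Choose a smaller ball $\mathcal B'$ so that every stay in $\mathcal B$ that meets $\mathcal B'$ lasts longer than $(C+4\pi)t_1$. By Eq.~(\ref{eq:convex}) and compactness, for small $h$ the Hessian is positive on the tangent spaces of $\Sigma_h\setminus\mathcal B'$. There $\dot\vartheta>0$ by Eq.~(\ref{eq:angle}). We may also assume that $\gamma_h$ and its spanning disk lie in $\mathcal B'$.

Any other closed orbit leaves $\mathcal B$. If it meets $\mathcal B'$, each stay in $\mathcal B$ that does so adds more than $4\pi$ to $\vartheta$, and the rest of the orbit subtracts nothing. Its index is then at least $5$. If it avoids $\mathcal B'$, it is not linked with $\gamma_h$, and its index is at least $3$ by Appendix \ref{app:index}.

Finally, $\sigma_0(V)$ can vanish on a time interval only at a stationary state. By compactness, closed orbits that leave $\mathcal B$ have action bounded below uniformly in small $h$, whereas the action of $\gamma_h$ tends to zero. All these choices are uniform on compact sets of $(\kappa,\chi)$, so $h_0$ can be taken continuous.
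\end{proof}

\section{Mean-field dynamics}
\label{sec:dynamics}

The stable and unstable manifolds of $\gamma_h$ each have two cylindrical branches, exchanged by parity. A \emph{fundamental circle} of a branch is a closed curve that crosses each of its orbits once. We use the following.

\begin{known}[Refs.~\cite{dhks,dps}]
Consider a real-analytic Reeb flow on the tight three-sphere whose closed orbits all have index at least $2$. Suppose that only one, $\gamma$, has index $2$, and that it is hyperbolic and unknotted with self-linking number $-1$. Suppose also that $\gamma$ has smaller action than any geometrically distinct closed orbit and is linked with no orbit of index $3$. Then the flow carries a fundamental circle of an unstable branch, in bounded time, to a closed curve in a transverse disk. This curve meets a fundamental circle of a stable branch lying in the same disk. If the two curves differ, $\gamma$ has a transverse homoclinic orbit.
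\end{known}

The disk is a leaf of the foliation in Theorem 1.6 of Ref.~\cite{dhks}. For the last two assertions see Theorem 1.8 and Proposition 5.4 there, and Secs.~4 and 6 of Ref.~\cite{dps} (arXiv numbering).

Fix $N$ and let
\begin{equation}
\mathcal U=\{(\kappa,\chi,h):\ \kappa>0,\ \chi>1,\ 0<h<h_0(\kappa,\chi)\}.
\end{equation}
Call a point of $\mathcal U$ \emph{split} if $\gamma_h$ has a transverse homoclinic orbit. Call it \emph{joined} if the flow carries a fundamental circle of an unstable branch into the local stable manifold in bounded time. At a joined point parity gives the same for the other branch, so the sheets of the two manifolds through any homoclinic orbit coincide. Hence no point is both split and joined. By Lemma \ref{lem:index} and the result just quoted, every point is one or the other. Let $\mathcal D\subset\mathcal U$ be the set of joined points.

\begin{lemma}
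\label{lem:analytic}
$\mathcal D$ is closed in $\mathcal U$, and near each of its points it is the zero set of a real-analytic function.
\end{lemma}

\begin{proof}
Transverse homoclinic orbits persist under small changes of parameters. The split points therefore form an open set, and $\mathcal D$ is closed.

At a joined point $\mu_0$, take an analytic annulus transverse to the flow and containing a stable fundamental circle $C^s$. The flow maps an unstable fundamental circle diffeomorphically onto $C^s$. For $\mu$ near $\mu_0$ the image is a graph $d(x;\mu)$ over the perturbed $C^s$, analytic in $\mu$ and in the coordinate $x$ along the circle.

Both manifolds are Lagrangian, so by Stokes' theorem $\oint\sigma_0$ on either curve equals the action of $\gamma_h$. The signed area between the curves vanishes, and so $d(\cdot\,;\mu)$ has a zero. If $d(\cdot\,;\mu)\equiv0$, then $\mu$ is joined. Otherwise the zero is isolated and gives a homoclinic orbit along which the sheets do not coincide, so $\mu$ is not joined. Near $\mu_0$, therefore, $\mathcal D$ is the zero set of $\oint d(x;\mu)^2dx$.
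\end{proof}

The identity theorem now has two consequences. A connected analytic curve in $\mathcal U$ either lies in $\mathcal D$ or meets it in a discrete set. A connected analytic submanifold with a nonempty open part in $\mathcal D$ lies entirely in $\mathcal D$.

It remains to find split points. The next lemma detects them using a single trajectory, namely the branch of the unstable manifold of $O$ that leaves with $X_1,X_2>0$. We call its motion up to the first zero of $Y_1$ the \emph{first swing}.

\begin{lemma}
\label{lem:touch}
Fix $\kappa$. Suppose that, for all $\chi$ in a compact interval of $(1,\infty)$, the first swing ends in finite time with $\dot Y_1\ne0$. Suppose that the final value of $Y_2$ has opposite signs at the two ends of the interval. Then some $(\kappa,\chi,h)\in\mathcal U$ is split.
\end{lemma}

\begin{proof}
Fix a small $h$. Near the end of the first swing, the surface $Y_1=0$ in $\Sigma_h$ is transverse to the flow and has coordinates $(\theta_2,Y_2)$. An unstable branch of $\gamma_h$ cuts it in a small embedded analytic closed curve $C_\chi$, which depends continuously on $\chi$. This curve lies in $Y_2>0$ at one end of the interval and in $Y_2<0$ at the other. For some $\chi$, therefore, the minimum of $Y_2$ on $C_\chi$ is zero.

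The reflected curve $RC_\chi$ lies in the stable manifold and in $Y_2\le0$. It touches $C_\chi$ at the minimum, which is thus a homoclinic point. If $(\kappa,\chi,h)$ were joined, the two curves would coincide near that point. Then $Y_2$ would vanish on an arc of $C_\chi$, and by analyticity on all of it. But an embedded closed curve cannot lie in a line.
\end{proof}

\section{Strong coupling}
\label{sec:strong}

Put $\nu=(\omega_1\omega_2g_1g_2)^{1/4}$ and $\tau=\nu t$. Introduce the variables and parameters
\begin{gather}
P=\frac{g_2X_1}{\nu},\quad F=\frac{g_2\omega_1Y_1}{\nu^2},\quad Z=Z_1,\quad Q=\frac{\nu X_2}{\omega_2},\quad y=Y_2,\quad z=Z_2,\\
\epsilon_1=\frac{1}{\kappa\chi},\qquad \epsilon_2=\frac{\kappa}{\chi},\qquad \rho=\frac{\kappa}{N}.
\end{gather}
With primes for $d/d\tau$, Eqs.~(\ref{eq:eom}) become
\begin{equation}
\begin{aligned}
P'&=F, & F'&=-\epsilon_1P+QZ, & Z'&=-\rho QF,\\
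Q'&=y, & y'&=-\epsilon_2Q+Pz, & z'&=-Py,
\end{aligned}
\label{eq:scaled}
\end{equation}
with $Z^2+\rho(F^2+\epsilon_1P^2)=1$ and $z^2+y^2+\epsilon_2Q^2=1$. These equations are regular at $\chi=\infty$. For $\rho=0$ and $Z=1$ they are the classical Dicke equations, with the bosons acting as the oscillator.

Let $\Psi$ be the total change of $\arg(z+iy)$ during the first swing. It is the angle through which the impurity precesses while the boson imbalance grows to its first maximum. The following bounds are proved in Appendix \ref{app:swing}.

\begin{lemma}
\label{lem:swing}
Let $0<\rho\le0.02$ and $0\le\epsilon_1,\epsilon_2\le0.08$. The first swing ends in finite time with $F'<0$, and $z+iy$ does not vanish along it, so $\Psi$ is continuous in $(\epsilon_1,\epsilon_2)$. Moreover,
\begin{equation}
\Psi\ge0.64\,\rho^{-3/2}\quad\text{if }\epsilon_1=\epsilon_2=0,\qquad\qquad
\Psi\le0.53\,\rho^{-3/2}\quad\text{if }\epsilon_1=4\rho .
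\end{equation}
\end{lemma}

\begin{proof}[Proof of the Theorem]
Let $\mathcal U_\kappa$ be the slice of $\mathcal U$ at fixed $\kappa$, which is connected. Define $\mathcal K_N$ as the set of $\kappa$ with $\mathcal U_\kappa\subset\mathcal D$.

Suppose that $N\ge50\max(\kappa,\kappa^3)$. Then Lemma \ref{lem:swing} applies for all $\chi\ge N/(4\kappa^2)$, and $\epsilon_1=4\rho$ at the lower end of this range. Across the range $\Psi$ varies by at least $0.11\rho^{-3/2}>38$. The final value of $Y_2$ has the sign of $\sin\Psi$, so it takes both signs at finite $\chi$. Lemma \ref{lem:touch} gives $\kappa\notin\mathcal K_N$. Interchanging the spins replaces $(N,\kappa)$ by $(1/N,1/\kappa)$, and nowhere did we need $N\ge1$. Hence $\kappa\ge50N$ also implies $\kappa\notin\mathcal K_N$.

Suppose that $\mathcal K_N$ accumulated at some $\kappa_*>0$. Take a small box in $\mathcal U$ around a point of $\mathcal U_{\kappa_*}$. Every segment of the box in the $\kappa$ direction would meet $\mathcal D$ in a non-discrete set, and so would lie in $\mathcal D$. This would force $\mathcal D=\mathcal U$, which is false. Since $\mathcal K_N$ is also bounded away from $0$ and $\infty$, it is finite.

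Now let $\kappa\notin\mathcal K_N$. The same box argument within $\mathcal U_\kappa$ shows that the values of $\chi$ whose whole segment $0<h<h_0$ lies in $\mathcal D$ form a discrete set. For any other $\chi$, the segment meets $\mathcal D$ in a discrete set, and all its remaining points are split.
\end{proof}

\section{Conclusion and Discussion}

Apart from the exceptional sets in the Theorem, the chaos reported in Ref.~\cite{mlo} is now proved for the whole range $W>W_c$, on shells arbitrarily close to the energy at which it was observed. The orbits $\gamma_h$ that organize it are created by the bifurcation, and horseshoes occur at couplings arbitrarily close to $W_c$. No exponentially small splitting had to be computed there, since coincidence of the separatrices on an open set of parameters would extend to strong coupling, where it fails. Each horseshoe is structurally stable, so it survives sufficiently small tilts and boson-boson interactions.

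The argument has limits. It does not show that the exceptional sets are empty, and it does not estimate $h_0$. It does not cover the shell $h=0$ itself, nor show that the chaotic orbits have positive volume. It does not exclude chaos at other energies when $W<W_c$. Finally, it concerns the mean-field equations and makes no claim about the quantum level statistics.

\appendix

\section{Index of closed orbits in the convex region}
\label{app:index}

Consider a closed orbit of period $T$ along which $S$ is positive on the tangent spaces of the shell. We show that its index is at least $3$. For convex shells in flat space this is known \cite{hwz}. The curvature of the spheres produces an error term, which we absorb using the rates $r_j$.

Let $G=-\mathcal JV$ be the gradient of $H$ in the frame, and put $\mathcal A_K=\mathcal A+KGG^{\mathsf T}$. Choose $K_0$ so that $S+K_0GG^{\mathsf T}$ is positive definite along the orbit. For $K>K_0$,
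\begin{equation}
\mathcal A_K>(K-K_0)GG^{\mathsf T}+\mathrm{diag}(r_1,r_2,r_1,r_2).
\label{eq:AK}
\end{equation}
Let $\Phi_K(t)$, $0\le t\le T$, be the fundamental matrix of $\dot\zeta=\mathcal J\mathcal A_K\zeta$. Its solutions tangent to the shell are those of Eq.~(\ref{eq:linear}).

The index of a degenerate path is, by the usual convention, the least index of nearby nondegenerate paths. Because $\mathcal A_K$ is positive definite, the index of $\Phi_K$ equals $2$ plus the Morse index of the dual form \cite{long}
\begin{equation}
\mathcal E(\zeta)=\oint\big(\langle\mathcal A_K^{-1}v,v\rangle-\langle v,\zeta\rangle\big)dt,\qquad v=-\mathcal J\dot\zeta ,
\end{equation}
defined on $T$-periodic curves $\zeta$.

As a test curve take $q_j=\sqrt{s_j}\,\theta_j$ and $p_j=\sqrt{s_j}\,\phi_j$. Then $\oint\langle v,\zeta\rangle dt=2\oint\sum_js_j\phi_j\dot\theta_j\,dt$. Also $v=G+e$, where $e$ has only $p$ components, equal to $\sqrt{s_j}(1-\cos\phi_j)\dot\theta_j$. By Eq.~(\ref{eq:AK}),
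\begin{equation}
\langle\mathcal A_K^{-1}v,v\rangle=\sup_\xi\big(2\langle v,\xi\rangle-\langle\mathcal A_K\xi,\xi\rangle\big)
\le\frac1{K-K_0}+\sum_js_j\dot\theta_j(1-\cos\phi_j)\tan\frac{\phi_j}{2}.
\end{equation}
Now $\dot\theta_j$ has the sign of $\phi_j$, and $|\tan(\phi_j/2)|\le|\phi_j|$. Hence
\begin{equation}
\mathcal E\le\frac{T}{K-K_0}-\oint\sum_js_j\phi_j\dot\theta_j\,dt ,
\end{equation}
which is negative for large $K$. So $\Phi_K$ has index at least $3$.

We must still compare this with the index $m$ of the orbit, which is that of the transverse flow. Pass to the moving frame in $SU(2)$ whose first vector is $V/|V|$. This does not change the index, since $SU(2)$ is simply connected. In this frame $\Phi_K$ is block triangular, because it preserves $\mathbb RV$ and $G^\perp$. Its diagonal blocks are a positive scalar, the transverse path, and the reciprocal scalar.

Perturb the diagonal blocks slightly, so that the scalar differs from $1$ at $t=T$ and the transverse path is nondegenerate with index $m$. Scaling the off-diagonal blocks to zero preserves the eigenvalues, and leaves a direct sum of index $0+m$. Thus there are nondegenerate paths of index $m$ arbitrarily close to $\Phi_K$, and $m\ge3$.

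\section{Bounds on the first swing}
\label{app:swing}

Here we prove Lemma \ref{lem:swing}. Put $U_1=(1-Z)/\rho$ and $U_2=1-z$, so that $U_1'=QF$ and $U_2'=Py$. On the unstable orbit $PQ=U_1+U_2>0$, and hence $P$ and $Q$ stay positive.

\emph{Leaving the saddle.} Equations (\ref{eq:scaled}) give
\begin{equation}
\binom{P}{Q}''+M\binom{P}{Q}=-\binom{\rho U_1Q}{U_2P},\qquad M=\begin{pmatrix}\epsilon_1&-1\\-1&\epsilon_2\end{pmatrix}.
\end{equation}
In the scaled time, $M$ has eigenvalues $-\lambda^2$ and $\Omega^2=\lambda^2+\epsilon_1+\epsilon_2$, where $(\lambda^2+\epsilon_1)(\lambda^2+\epsilon_2)=1$. The unstable eigenvector is $(1,B)$, with $B=\lambda^2+\epsilon_1$. In our range of parameters, $0.92\le\lambda^2\le1$, $0.92\le B^2\le1.09$ and $B\le1.05$.

Let $\mathsf E$ be the orthogonal projection onto $(1,B)$, and let $w=e^{\lambda\tau}$. With a suitable origin of time,
\begin{gather}
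\binom{P}{Q}=\binom{w}{Bw}-\int_{-\infty}^\tau\mathcal G(\tau-\tau')\binom{\rho U_1Q}{U_2P}(\tau')\,d\tau',
\label{eq:volterra}\\
\mathcal G(\tau)=\mathsf E\,\frac{\sinh\lambda\tau}{\lambda}+(1-\mathsf E)\frac{\sin\Omega\tau}{\Omega}.
\end{gather}
The off-diagonal entries of $\mathcal G'$ are nonnegative because $\cosh\ge\cos$. So are the diagonal entries, because $\cos\Omega\tau<0$ only when $\cosh\lambda\tau>2$, and $\mathsf E_{22}/\mathsf E_{11}=B^2$. Thus $\mathcal G'\ge0$ and $\mathcal G\ge0$ entrywise for $\tau\ge0$.

It follows that $P\le w$, $Q\le Bw$, $F\le\lambda w$ and $y\le\lambda Bw$. Integrating $U_1'$ and $U_2'$ gives $U_j\le Bw^2/2$. The source in Eq.~(\ref{eq:volterra}) is then at most $(\rho B^2,B)w^3/2$. The response to this bound is found by applying $(9\lambda^2+M)^{-1}$, and its first component is $w^3$ times
\begin{equation}
\frac{(9\lambda^2+\epsilon_2)\rho B^2+B}{2[(9\lambda^2+\epsilon_1)(9\lambda^2+\epsilon_2)-1]}\le\frac{1.25}{135}<0.01 .
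\end{equation}
Therefore $P\ge w-0.01w^3$ and $F\ge\lambda(w-0.03w^3)$. In particular $F>0$ for $w\le2$.

\emph{The rest of the swing.} Let $I=U_1/P$. The constraint on the first spin gives $U_1\ge F^2/2$. At $w=2$ we have $1.92\le P\le2$, $F\ge1.76\lambda$ and $U_1\le2.1$, so $I>0.7$ and $I+2/P<2.2$. As long as $F>0$,
\begin{equation}
\frac{dI}{dP}=\frac{U_2}{P^2}\in\Big[0,\frac2{P^2}\Big],\qquad Q=I+\frac{U_2}{P}.
\label{eq:I}
\end{equation}
So $I$ cannot decrease and $I+2/P$ cannot increase. From $w=2$ onward this gives
\begin{equation}
0.7\le I\le Q\le2.2 ,
\end{equation}
and $I\le Q\le2.2$ also holds for $w\le2$.

With $\Gamma=\epsilon_1+\rho I^2$, the constraint and the equation for $F$ read
\begin{equation}
F^2=P(2I-\Gamma P),\qquad F'=-\Gamma P+I+U_2Z/P .
\label{eq:F}
\end{equation}
Thus $P$ is bounded. Where $F=0$ we have $IP=2I^2/\Gamma>10$, so $F'\le-I+2/P<0$. If $F$ stayed positive forever, $P$ and $I$ would converge and $F$ would tend to zero. The same estimate would then hold $F'$ below a negative constant, which is impossible. So the swing ends in finite time, with $F'<0$.

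Throughout the swing $y^2+z^2=1-\epsilon_2Q^2>0.61$ and $Q\le1.15P$. The angle $\psi=\arg(z+iy)$ therefore obeys
\begin{equation}
\psi'=P-\frac{\epsilon_2Qz}{y^2+z^2}\le1.12P .
\label{eq:psi}
\end{equation}

\emph{Lower bound for $\epsilon_1=\epsilon_2=0$.} Write $Z=\cos\eta$ and $\sqrt\rho\,F=\sin\eta$. Then $\eta'=\sqrt\rho\,Q$, and $\eta$ runs from $0$ to $\pi$. Since $\psi'=P=(1-\cos\eta)/(\rho I)$,
\begin{equation}
\Psi=\rho^{-3/2}\int_0^\pi\frac{1-\cos\eta}{IQ}\,d\eta\ge\frac{\pi}{2.2^2}\,\rho^{-3/2}>0.64\,\rho^{-3/2}.
\end{equation}

\emph{Upper bound for $\epsilon_1=4\rho$.} Mark values at the end of the swing with a star. Then $\rho P_*=2I_*/(4+I_*^2)$ lies between $0.31$ and $0.5$. For $w\ge2$, Eq.~(\ref{eq:I}) gives $0\le I_*-I\le2(P_*-P)/(PP_*)$. Subtracting $2I_*-\Gamma_*P_*=0$ inside the bracket in Eq.~(\ref{eq:F}), we find
\begin{equation}
F^2\ge\Big(4\rho P-\frac4{P_*}\Big)(P_*-P)\ge4\rho\,(P-3.3)(P_*-P).
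\end{equation}

We split $\int P\,d\tau$ into three parts. The part with $w\le2$ is at most $2/\lambda<2.1$. From there to $P=4$, Eq.~(\ref{eq:F}) with $\Gamma<0.177$ gives $F^2\ge0.69P$, so the second part is less than $5.1$. The third is at most
\begin{equation}
\int_{3.3}^{P_*}\frac{P\,dP}{\sqrt{4\rho(P-3.3)(P_*-P)}}=\frac{\pi(P_*+3.3)}{4\sqrt\rho}<0.445\,\rho^{-3/2}.
\end{equation}
Since $\rho^{-3/2}>353$, the total is below $0.466\,\rho^{-3/2}$. Equation (\ref{eq:psi}) then gives $\Psi<0.53\,\rho^{-3/2}$.

\end{document}
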